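\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Os}{\mathcal{O}_{*}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Jacobi Operators with Power Law Coefficients]{Jacobi Operators with Power Law Coefficients: Spectral Theory and Sharp Dispersive Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schr\"odinger evolution of nonnegative Jacobi operators whose coefficients grow like $n^\alpha$, $0<\alpha<2$. Its $\ell^1\to\ell^\infty$ decay rate was known in the exactly solvable Laguerre case, where $\alpha=1$. We determine it for every $\alpha$, with matching upper and lower bounds. For the operator $-D_+n^\alpha D_-$ the rate is $t^{-1/(4-4\alpha)}$ if $\alpha\le\alpha_*$, $t^{-1/(3-3\alpha)}$ if $\alpha_*<\alpha\le1/2$, and $t^{-1/(2-\alpha)}$ if $\alpha\ge1/2$. The threshold $\alpha_*\approx0.280$ solves an explicit equation and marks the disappearance of a cusp caustic. The proof uses approximate generating functions for the associated orthogonal polynomials.
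\end{abstract}

\maketitle

\section{Introduction and Background}

Let $H$ be a Jacobi operator on the half-line lattice. The norm of $e^{-itH}$ from $\ell^1$ to $\ell^\infty$ measures how fast localized solutions of $i\partial_tu=Hu$ flatten. Its decay is the usual linear input for Strichartz estimates, small data scattering and the asymptotic stability of solitons. Our model is the Laplacian of a chain with power law conductances,
\[
H_\alpha=-D_+n^\alpha D_-,\qquad D_+u(n)=u(n+1)-u(n),\quad D_-u(n)=u(n)-u(n-1).
\]

The case $\alpha=0$ is the discrete Laplacian, which disperses at the rate $t^{-1/3}$; see Stefanov and Kevrekidis \cite{SK}. This rate was extended to short range perturbations by Pelinovsky and Stefanov \cite{PS}, by Egorova, Kopylova and Teschl \cite{EKT}, and by Egorova, Holzleitner and Teschl \cite{EHT}. Periodic and limit-periodic coefficients are treated in \cite{DFY,SKW,BDFY}. All of these operators are bounded.

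The case $\alpha=1$ is the discrete Laguerre operator, which is the radial Laplacian of the noncommutative plane \cite{CFW}. Krueger and Soffer \cite{KS} proved a weighted $t^{-1}$ estimate for it, using the generating function of the Laguerre polynomials to bound the eigenfunctions. Kostenko and Teschl \cite{KT} showed that the unweighted norm equals $(1+t^2)^{-1/2}$. Koornwinder, Kostenko and Teschl \cite{KKT} studied the Laguerre operators with a parameter $\nu>-1$, and Li \cite{Li} recently proved that their decay exponent is $\min\{1,1+\nu\}$. These unweighted results depend on a closed formula for the propagator in terms of Jacobi polynomials.

This leaves the problem of finding the rate for all other growth exponents, where no such formula is available. To our knowledge no $\ell^1\to\ell^\infty$ estimate was known for any $\alpha\ne0,1$. We solve the problem for $0<\alpha<2$, in a class of operators that contains $H_\alpha$ and all Laguerre operators. The answer is not an interpolation between the two known cases. For $0<\alpha<1/4$ the decay is slower than for the discrete Laplacian, and the exponent jumps at a threshold $\alpha_*\approx0.280$.

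The classical Hamiltonian $4x^\alpha\sin^2(\xi/2)$ explains the three regimes. Waves of bounded energy spread over $t^{2/(2-\alpha)}$ sites, which suggests the rate $t^{-1/(2-\alpha)}$. A wave that starts at a site of size $M$ needs a time $t\asymp M^{1-\alpha}$ to travel a comparable distance. It then has size $M^{-1/3}$ on a fold caustic and $M^{-1/4}$ on a cusp, as in Duistermaat \cite{Du}. We show that a cusp occurs exactly when $\alpha\le\alpha_*$, and that no worse singularity occurs.

The stationary theory of such operators is well developed. Asymptotics of solutions and formulas for the spectral density were found by Aptekarev and Geronimo \cite{AG}, Naboko and Simonov \cite{NS}, and Yafaev \cite{Ya2}. Large time asymptotics of individual states are studied in \cite{Ya1}. For turning points of difference equations see \cite{WW,Ge,CL,FK}. A dispersive estimate requires bounds that are uniform in both sites and in the energy, together with energy derivatives, so we prove what we need directly. Near the turning point we construct an approximate generating function by Maslov's method \cite{MF}. We compare it with the true eigenfunction through a positive commutator identity of the type used by Dombrowski and Pedersen \cite{DP}.

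The results are stated in Section 3. Sections 4 and 5 describe the eigenfunctions, Section 6 classifies the caustics, and Section 7 proves the decay estimates. We determine rates and not optimal constants, and we do not treat $\alpha\ge2$.

\section{Notation}

Let $\mathbb Z_+=\{0,1,2,\dots\}$ and let $\delta_n$ be the standard basis of $\ell^2(\mathbb Z_+)$. We write $A(m,n)=\langle\delta_m,A\delta_n\rangle$, so that $\|A\|_{\ell^1\to\ell^\infty}=\sup_{m,n}|A(m,n)|$. A norm without subscript is the $\ell^2$ norm. The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of the sites, the energy and the time. The relation $A\asymp B$ means $A\lesssim B\lesssim A$.

Throughout, $0<\alpha<2$, $\beta=1-\alpha/2$ and $\gamma=1/(2-\alpha)$. To an energy $\lambda>0$ and a site $n$ we attach $\mu,h,y,N$ by
\[
\lambda=4\mu^\alpha,\qquad h=\mu^{-1},\qquad y=n/\mu,\qquad N=\mu y^\beta=\tfrac12\lambda^{1/2}n^\beta .
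\]
Thus $\mu$ is the turning point. One has
\begin{equation}\label{scal}
y^{-\alpha/2}=N/n,\qquad y^{-\alpha/4}\asymp\lambda^{\gamma/2}N^{1/2-\gamma}.
\end{equation}

We fix an integer $K$, sufficiently large in terms of $\alpha$. We write $F=\Os(B)$ if $|(\lambda\partial_\lambda)^kF|\lesssim B$ for $0\le k\le K$, with the site held fixed. At a fixed site $\lambda\partial_\lambda=-\alpha^{-1}(y\partial_y+h\partial_h)$. The class $\cS^r$ consists of the smooth functions on $(1,\infty)$ such that $|A^{(k)}(y)|\lesssim y^{r-k}$ on $[y_0,\infty)$, for every $k$ and every $y_0>1$.

For $0<\xi<2\pi$ and $y>1$ put
\begin{gather*}
Y(\xi)=\sin^{-2/\alpha}(\xi/2),\qquad S(\xi)=\int_\pi^\xi Y(\eta)\,d\eta,\\
\theta(y)=2\arcsin y^{-\alpha/2},\qquad v(y)=\sqrt{y^\alpha-1},\qquad \phi(y)=y\theta(y)-S(\theta(y)).
\end{gather*}
The equation $Y(\xi)=y$ has the two solutions $\theta(y)$ and $2\pi-\theta(y)$. The derivative $Y'$ vanishes only at $\pi$, and $Y''(\pi)>0$. Moreover
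\[
\phi'=\theta,\qquad \theta'=-\frac{\alpha}{yv},\qquad v=\tfrac12y^\alpha\sin\theta,\qquad \phi\in\cS^\beta.
\]
For $x>\mu$ the \emph{action} $\Theta$ and the \emph{travel time} $T$ are
\begin{equation}\label{T}
\Theta(x,\lambda)=\mu\phi(x/\mu),\qquad T(x,\lambda)=\partial_\lambda\Theta=\int_\mu^x\frac{dz}{\sqrt{\lambda(4z^\alpha-\lambda)}}.
\end{equation}

\section{Results}

\begin{defn}
Let $a_0=0$, $a_n>0$ for $n\ge1$, and $V_n\in\mathbb R$. Define
\[
Hu(n)=-a_{n+1}u(n+1)+(a_{n+1}+a_n+V_n)u(n)-a_nu(n-1),\qquad n\in\mathbb Z_+.
\]
We call $H$ \emph{admissible with indices} $\alpha\in(0,2)$ and $\kappa>-1/2$ if the following hold.
\begin{enumerate}
\item[(A)] For large $n$ one has $a_n=n^\alpha g_1(1/n)$ and $V_n=n^{\alpha-2}g_2(1/n)$, where $g_1,g_2$ are real and smooth near $0$ and $g_1(0)=1$.
\item[(B)] The solution of $H\omega=0$ with $\omega(0)=1$ is positive, and $\omega(n)\sim\omega_\infty n^\kappa$ for some $\omega_\infty>0$.
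\end{enumerate}
\end{defn}

If $V=0$ then $\omega=1$, so (B) holds with $\kappa=0$. This covers $H_\alpha$. The Laguerre operator with parameter $\nu>-1$ has $a_n=\sqrt{n(n+\nu)}$ and diagonal entries $2n+1+\nu$. It is admissible with $\alpha=1$, $\omega(n)^2=\binom{n+\nu}{n}$ and $\kappa=\nu/2$. From now on $H$ is admissible.

\begin{prop}\label{prop}
The operator $H$ is essentially self-adjoint on finitely supported sequences. Its spectrum is simple, purely absolutely continuous, and equal to $[0,\infty)$.
\end{prop}

\begin{defn}
Let $d_*$ be the unique positive solution of
\begin{equation}\label{dstar}
d\int_0^1\Big(\frac{1+r^2}{2}\Big)^d\,dr=1,
\end{equation}
and let $\alpha_*=1/(1+d_*)$. Set
\[
\sigma_\alpha=\begin{cases}
1/(4-4\alpha), & 0<\alpha\le\alpha_*,\\
1/(3-3\alpha), & \alpha_*<\alpha\le1/2,\\
1/(2-\alpha), & 1/2\le\alpha<2,
\end{cases}
\qquad\quad
\sigma=\min\Big\{\sigma_\alpha,\ \frac{1+2\kappa}{2-\alpha}\Big\}.
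\]
\end{defn}

Lemma \ref{lem:d} shows that $d_*$ is well defined and that $1/4<\alpha_*<1/3$. Numerically $\alpha_*\approx0.280$. Since $\sigma_\alpha\le\gamma$, we have $\sigma=\sigma_\alpha$ whenever $\kappa\ge0$.

\begin{thm}\label{upper}
There is a $C<\infty$ such that $\|e^{-itH}\|_{\ell^1\to\ell^\infty}\le C|t|^{-\sigma}$ for all $|t|\ge1$.
\end{thm}

\begin{thm}\label{lower}
There is a $c>0$ such that $\|e^{-itH}\|_{\ell^1\to\ell^\infty}\ge c|t|^{-\sigma}$ for all $|t|\ge1$.
\end{thm}

For the Laguerre operators $\sigma=\min\{1,1+\nu\}$, which is the exponent found in \cite{Li}. For $\alpha>1$ and $\kappa\ge0$ the decay is integrable in time without any weights. Theorem \ref{upper}, unitarity and \cite[Theorem 1.2]{KeT} give the following.

\begin{cor}
Let $2\le q,r\le\infty$ satisfy $1/q\le\sigma(1/2-1/r)$ and $(q,r,\sigma)\ne(2,\infty,1)$. Then $\|e^{-itH}u\|_{L^q(\mathbb R;\ell^r)}\lesssim\|u\|$.
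\end{cor}

\section{Spectral Properties of $H$}

For a sequence $u$ put $q_u(n)=a_n(u(n)-u(n-1))$, with $q_u(0)=0$. Then
\[
Hu(n)=q_u(n)-q_u(n+1)+V_nu(n).
\]
The Wronskian $W(u,\tilde u)=uq_{\tilde u}-q_u\tilde u$ of two solutions with the same energy is constant for $n\ge1$.

By (A), for large $n$ we have $H-\lambda=\lambda(P_h-1)$ in the variable $y=hn$, where $\mathsf a(y)=y^\alpha g_1(h/y)$ and
\begin{align*}
4P_hu(y)={}&\mathsf a(y+h)\,[u(y)-u(y+h)]+\mathsf a(y)\,[u(y)-u(y-h)]\\
&+h^2y^{\alpha-2}g_2(h/y)\,u(y).
\end{align*}
We also let $P_h$ act on functions of a continuous variable $y$.

\begin{lem}\label{lem:jost}
There are functions $A_j\in\cS^{-\alpha/4-j\beta}$ with $|A_0|=v^{-1/2}$, and for each $\lambda>0$ a solution $f$ of $(H-\lambda)f(n)=0$, $n\ge1$, with the following property. Given $y_0>1$ and $J\ge1$ there is an $N_0$ such that, for $y\ge y_0$ and $N\ge N_0$,
\begin{align}
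e^{-i\Theta(n,\lambda)}f(n)&=\sum_{j<J}h^jA_j(y)+\Os(y^{-\alpha/4}N^{-J}),\label{f}\\
e^{-i\Theta(n,\lambda)}q_f(n)&=a_n(1-e^{-i\theta(y)})A_0(y)\big(1+\Os(N^{-1})\big).\label{qf}
\end{align}
Moreover $W(\bar f,f)=i\lambda$.
\end{lem}

\begin{proof}
\underline{Formal solution.} Let $Q_h=e^{-i\phi/h}(P_h-1)e^{i\phi/h}$. The conjugation replaces $u(y\pm h)$ by
\[
\exp\Big(\pm i\int_0^1\theta(y\pm zh)\,dz\Big)u(y\pm h).
\]
Hence $Q_hA$ is smooth in $h$ down to $h=0$. For $A\in\cS^r$, the function $\partial_h^kQ_hA$ satisfies the estimates of $\cS^{r+\alpha-k}$, uniformly for $y\ge y_0$ and small $h/y$. Note that $h/y=1/n\le1/N$.

Write the Taylor series as $Q_h\sim\sum_kh^k\cD_k$. The identity $y^\alpha\sin^2(\theta/2)=1$ gives $\cD_0=0$, and direct expansion gives
\[
\cD_1A=-i\big(vA'+\tfrac12v'A\big)+c_1y^{-1}A,\qquad c_1=\alpha/2+g_1'(0).
\]
The kernel of $\cD_1$ is spanned by $A_0=v^{-1/2}e^{ic_1\theta/\alpha}$, and $\cD_1(A_0B)=-ivA_0B'$. For $k\ge2$ we have $\alpha-k\le-k\beta$, so $\cD_k$ maps $\cS^r$ to $\cS^{r-k\beta}$. We solve the transport equations
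\begin{equation}\label{transport}
\cD_1A_j=-\sum_{k=2}^{j+1}\cD_kA_{j+1-k},\qquad j\ge1,
\end{equation}
by induction. They say that $(A_j/A_0)'$ is a given element of $\cS^{-1-j\beta}$, and we integrate from infinity. This gives $A_j\in\cS^{-\alpha/4-j\beta}$.

Let $F=e^{i\Theta}\sum_{j<J'}h^jA_j$ with $J'=J+K$. Since $hy^{-\beta}=1/N$, Taylor's formula gives
\[
r:=(H-\lambda)F=\lambda e^{i\Theta}\,\Os(y^{-\alpha/4}N^{-J'-1}).
\]
Since $1/n\asymp\theta/N$, the sequence $F$ satisfies \eqref{f} and \eqref{qf}. Together with $a_n\sin\theta/v=(\lambda/2)g_1(1/n)$ this gives $W(\bar F,F)=i\lambda(1+\Os(N^{-1}))$.

\underline{Exact solution.} Let $\mathbf M_n$ be the matrix whose columns are $(F(n-1),q_F(n))^T$ and its conjugate. Its determinant is $-W(\bar F,F)$. Write $(u(n-1),q_u(n))^T=\mathbf M_n\mathbf z_n$. The equation $(H-\lambda)u=0$ becomes
\[
\mathbf z_{n+1}=(I+\mathbf E_n)\mathbf z_n,\qquad
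\mathbf E_n=\mathbf M_{n+1}^{-1}\begin{pmatrix}0&0\\ r(n)&\bar r(n)\end{pmatrix}.
\]
By \eqref{scal}, $\mathbf E_n=O(n^{-1}N^{-J'})$. Each application of $\lambda\partial_\lambda$ costs at most a factor $N$, because $(\lambda\partial_\lambda)^k\Theta=O(N)$. Hence the product
\[
\mathbf z_n=(I+\mathbf E_n)^{-1}(I+\mathbf E_{n+1})^{-1}\cdots(1,0)^T
\]
converges, and $(\lambda\partial_\lambda)^k(\mathbf z_n-(1,0)^T)=O(N^{k-J'})$ for $k\le K$. The corresponding solution $f$ satisfies \eqref{f} and \eqref{qf}. We extend it to all $n\ge0$ by the recurrence. It is determined by its leading asymptotics, so it does not depend on $y_0$ or $J$. Letting $n\to\infty$ gives the Wronskian.
\end{proof}

\begin{defn}
Let $p$ be the solution of $Hp=\lambda p$ with $p(0)=1$, so that the $p(n)$ are the orthonormal polynomials of $H$. For $\lambda>0$ write $p=cf+\bar c\bar f$, where
\begin{equation}\label{c}
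i\lambda\bar c=W(p,f).
\end{equation}
The function $c(\lambda)$ is continuous and has no zeros. Put
\[
s=c/\bar c,\qquad \Psi=p/\bar c=\bar f+sf,\qquad w=\frac1{2\pi\lambda|c|^2}.
\]
\end{defn}

\begin{proof}[Proof of Proposition \ref{prop}]
Since $\omega\notin\ell^2$, the operator is in the limit point case and $0$ is not an eigenvalue. Since $\omega>0$, we have $H\ge0$. The vector $\delta_0$ is cyclic; see \cite{Te} for these standard facts. It remains to show that the spectral measure of $\delta_0$ equals $w\,d\lambda$ on $(0,\infty)$.

We freeze the coefficients, as in \cite{AG}. Let $H^{(\ell)}$ act as $H$ at the sites $n<\ell$ and as $-a_\ell D_+D_-$ at the sites $n\ge\ell$. These operators converge to $H$ on a core, so their spectral measures converge weakly. For $\lambda=4a_\ell\sin^2(\vartheta/2)$ with $0<\vartheta<\pi$, the Weyl solution of $H^{(\ell)}$ is $e^{i\vartheta n}$ for $n\ge\ell-1$. The spectral measure of $H^{(\ell)}$ on $(0,4a_\ell)$ is therefore absolutely continuous, with density
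\[
\frac{\sin\vartheta}{\pi a_\ell\,|p(\ell)-e^{i\vartheta}p(\ell-1)|^2}.
\]
As $\ell\to\infty$ we have $\vartheta/\theta\to1$, and Lemma \ref{lem:jost} gives $f(\ell-1)=(e^{-i\theta}+o(\theta))f(\ell)$. Hence
\[
|p(\ell)-e^{i\vartheta}p(\ell-1)|\sim2|c|\,v^{-1/2}\sin\theta.
\]
The density thus tends to $w$, locally uniformly on $(0,\infty)$.
\end{proof}

In particular,
\begin{equation}\label{kernel}
e^{-itH}(m,n)=\frac1{2\pi}\int_0^\infty e^{-it\lambda}\,\Psi(m)\overline{\Psi(n)}\,\frac{d\lambda}{\lambda}.
\end{equation}

\section{Uniform Estimates for the Eigenfunctions}

Lemma \ref{lem:jost} describes $f$ in the oscillatory region. We now control the coefficient $s$ and the remaining sites.

\subsection{Bounded energies}

Put $\gamma_0=(1+2\min\{\kappa,0\})\gamma$ and $R=\lambda^{-\gamma}$.

\begin{lem}\label{lem:low}
Fix $\lambda_1,L>0$. For $0<\lambda\le\lambda_1$ one has $s=\Os(1)$, and
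\[
\Psi(n)=\Os(\lambda^{\gamma_0/2})\qquad\text{for }n\le LR.
\]
Moreover $\lambda^{1-(1+2\kappa)\gamma}w(\lambda)$ has a finite positive limit as $\lambda\to0$.
\end{lem}

\begin{proof}
Summing the identity $W(\omega,p)(k+1)-W(\omega,p)(k)=-\lambda\omega(k)p(k)$ twice gives $p=\omega\sum_j(-\lambda)^ju_j$, where $u_0=1$ and
\[
u_{j+1}(n)=\sum_{k=1}^n\frac1{a_k\omega(k)\omega(k-1)}\sum_{i<k}\omega(i)^2u_j(i).
\]
By (A), (B) and induction,
\begin{equation}\label{uj}
0\le u_j(n)\le\frac{(Cn^{2-\alpha})^j}{j!},\qquad u_j(n)\sim b_jn^{(2-\alpha)j}\quad\text{with }b_j>0.
\end{equation}
So for $n\lesssim R$ we have $|p(n)|\lesssim\omega(n)$ at all complex energies of modulus at most $2\lambda$. Cauchy's estimates give $p(n)=\Os(\omega(n))$.

Let $\ell=\lceil zR\rceil$, with $z$ fixed and so large that Lemma \ref{lem:jost} applies at $\ell$ with $y_0=2$ and $J=1$. On $[\ell,2\ell]$ we use
\begin{equation}\label{two}
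q_p(n+1)-q_p(n)=(V_n-\lambda)p(n),\qquad p(n)-p(n-1)=q_p(n)/a_n.
\end{equation}
The first relation shows that $q_p$ varies by $O(R^{\kappa+\alpha-1})$ on this interval. The second shows that a weighted average of $q_p$ has the same size. This also holds at the complex energies above, so $q_p(\ell)=\Os(R^{\kappa+\alpha-1})$. At $\ell$ we have $N\asymp1$, whence $f(\ell)=\Os(R^{-1/2})$ and $q_f(\ell)=\Os(R^{\alpha-3/2})$. Now \eqref{c} gives
\begin{equation}\label{cbound}
c=\Os(R^{\kappa+1/2}).
\end{equation}

Next let $\lambda\to0$. By \eqref{uj},
\[
R^{-\kappa}p(\lceil zR\rceil)\longrightarrow\Pi(z):=\omega_\infty z^\kappa\sum_j(-1)^jb_jz^{(2-\alpha)j}\qquad(z>0).
\]
Applying \eqref{two} on $[zR,(z+\varepsilon)R]$ and then letting $\varepsilon\to0$, we obtain $R^{1-\alpha-\kappa}q_p(\ell)\to z^\alpha\Pi'(z)$. At the site $\ell$ we also have
\[
v\sim2z^{\alpha/2}R,\qquad a_\ell(1-e^{-i\theta})\sim iz^{\alpha/2}R^{\alpha-1},\qquad N\to z^\beta/2.
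\]
Inserting these in \eqref{c}, and using that $p$ is real, we find
\[
R^{-2\kappa-1}|c|^2=\tfrac12z^{\alpha/2}\big(\Pi(z)^2+z^\alpha\Pi'(z)^2\big)\big(1+O(z^{-\beta})\big)+o(1).
\]
Here the constant in the $O$ term is independent of $z$ and $\lambda$. The function $\Pi$ is analytic and not identically zero, so $\Pi(z)\ne0$ for arbitrarily large $z$. The upper and lower limits of the left side are therefore finite and positive, and their ratio is $1+O(z^{-\beta})$. Hence the limit exists, which is the assertion about $w$.

By continuity $|c|\asymp R^{\kappa+1/2}$ on $(0,\lambda_1]$. With \eqref{cbound} this gives $s=\Os(1)$ and $\Psi(n)=\Os(\omega(n)R^{-\kappa-1/2})$. Finally $\omega(n)R^{-\kappa-1/2}\lesssim\lambda^{\gamma_0/2}$ for $n\le LR$.
\end{proof}

\subsection{Generating functions at high energies}

We first prove a polynomial bound for the problem with an outgoing boundary condition.

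\begin{lem}\label{lem:res}
Fix $L\ge2$. Let $\mu$ be large, let $L\mu\le\ell-1<\ell\le(L+2)\mu$, and put $\rho=f(\ell)/f(\ell-1)$. If $(H-\lambda)u(n)=r(n)$ for $0\le n<\ell$ and $u(\ell)=\rho u(\ell-1)$, then $\|u\|\lesssim\mu\|r\|$. The norms are taken over $0\le n<\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:jost}, $\rho=e^{i\theta}+O(h)$, so $|\rho|\lesssim1$ and $\im\rho\gtrsim1$. Summation by parts gives $\im\langle u,r\rangle=-a_\ell(\im\rho)|u(\ell-1)|^2$. As $a_\ell\asymp\lambda$,
\begin{equation}\label{flux}
|u(\ell-1)|^2+|u(\ell)|^2\lesssim\lambda^{-1}\|u\|\,\|r\|.
\end{equation}
Define $\mathcal E(n)=|q_u(n)|^2+\lambda a_n\re\big(u(n)\overline{u(n-1)}\big)$, so that $\mathcal E(0)=0$. The equation yields
\begin{align*}
\mathcal E(n+1)-\mathcal E(n)={}&\lambda(a_{n+1}-a_n)|u(n)|^2\\
&-\re\Big[(r(n)-V_nu(n))\,\overline{(q_u(n)+q_u(n+1))}\Big].
\end{align*}
Sum this over $n<\ell$, and put $Z=\sum_{n<\ell}(n+1)^{\alpha-1}|u(n)|^2$. By \eqref{flux}, $|\mathcal E(\ell)|\lesssim\lambda\|u\|\|r\|$. The terms containing $r$ obey the same bound. The terms containing $V$ are $O((1+\mu^{\alpha-1})Z)$, which is $o(\lambda)Z$.

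By (A) there is an $n_1$ such that $a_{n+1}-a_n\asymp n^{\alpha-1}$ for $n\ge n_1$. For the finitely many other sites, the equation $\lambda u=Hu-r$ gives $\sum_{n<n_1}|u(n)|^2\lesssim\lambda^{-2}(Z+\|r\|^2)$. Altogether, for large $\lambda$,
\[
\mu^{-1}\|u\|^2\lesssim Z\lesssim\|u\|\,\|r\|+\lambda^{-2}\|r\|^2,
\]
and the claim follows.
\end{proof}

For the Laguerre polynomials, the generating function $(1-z)^{-1}\exp(-\lambda z/(1-z))$ used in \cite{KS} equals $e^{\lambda/2}(1-z)^{-1}e^{-i\mu S(\xi)}$ at $z=e^{-i\xi}$. The next lemma gives a representation of the same form for every admissible operator.

\begin{lem}\label{lem:high}
Fix $L\ge2$. There is a function $B(\xi,h)$, smooth for small $h\ge0$ and supported in a fixed compact subset of $0<\xi<2\pi$, such that
\begin{equation}\label{U}
U(n)=\mu^{1/2}\int_0^{2\pi}e^{i(n\xi-\mu S(\xi))}B(\xi,h)\,d\xi
\end{equation}
satisfies, for large $\mu$,
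\[
\Psi(n)=U(n)+\Os(\mu^{-K})\quad(n\le L\mu),\qquad U(n)=\Os(\mu^{-K})\quad(n\le3\mu/4).
\]
Moreover $s=\Os(1)$ for large $\mu$.
\end{lem}

\begin{proof}
Let $J$ be a large integer, to be chosen at the end. In each error term below, an application of $\lambda\partial_\lambda$ costs at most a factor $\mu$.

\underline{Construction of $B$.} Choose $\chi_0\in C_c^\infty(0,2\pi)$ equal to $1$ near $\{Y\le L+3\}$. For a smooth function $b(y,\xi)$ on $(0,\infty)\times(0,2\pi)$ let
\[
\mathcal I[b](y)=\int e^{i(y\xi-S(\xi))/h}\chi_0(\xi)\,b(y,\xi)\,d\xi .
\]
Put $\mathcal Rb=b(Y(\xi),\xi)$ and $\mathcal Gb=\partial_\xi\big[(b-\mathcal Rb)/(y-Y)\big]$. The $\xi$ derivative of the phase is $(y-Y)/h$. So for $1/2\le y\le L+3$ an integration by parts gives
\begin{equation}\label{reduce}
\mathcal I[b]=\mathcal I[\mathcal Rb]+ih\,\mathcal I[\mathcal Gb]+O(h^\infty).
\end{equation}
The error comes from $\chi_0'$, on whose support the phase is not stationary.

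We have $(P_h-1)e^{iy\xi/h}=\mathsf p(y,\xi,h)e^{iy\xi/h}$ with $\mathsf p$ smooth, and
\[
\mathsf p(y,\xi,0)=(y/Y)^\alpha-1=(y-Y)\,\mathsf e(y,\xi),\qquad \mathsf e>0.
\]
Apply $P_h-1$ to $\mathcal I[\sum_{j<J}h^jB_j(\xi)]$, expand $\mathsf p$ in $h$, and iterate \eqref{reduce} to remove the dependence of the amplitude on $y$. The coefficient of $h^0$ vanishes. The coefficient of $h^{j+1}$ is $i\mathsf e(Y,\xi)B_j'$, plus a smooth multiple of $B_j$, plus terms involving $B_0,\dots,B_{j-1}$. Setting these coefficients to zero for $j<J$ gives linear ordinary differential equations on $(0,2\pi)$. We solve them with $B_0$ nowhere zero, and put $B=\chi_0\sum_{j<J}h^jB_j$.

Then $(P_h-1)U=O(h^{J+1/2})$ for $1/2\le y\le L+3$. For $y\le3/4$ we have $Y-y\ge1/4$, so $U$ and its $\lambda$ derivatives are $O(h^\infty)$. Consequently
\begin{equation}\label{quasi}
(H-\lambda)U(n)=O(\lambda h^J),\qquad 0\le n\le(L+2)\mu .
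\end{equation}

\underline{Matching.} Let $L\le y\le L+2$. The phase has two nondegenerate critical points, $\theta(y)$ and $2\pi-\theta(y)$. Split the integral smoothly near $\xi=\pi$. By stationary phase the two parts are
\[
e^{i\phi/h}C^+(y,h)\qquad\text{and}\qquad e^{2\pi iy/h}e^{-i\phi/h}C^-(y,h),
\]
where $C^\pm$ have full expansions in $h$ with nonvanishing leading terms. The phase is not stationary near $\pi$, so the computation above shows that $P_h-1$ maps each part to $O(h^{J+1/2})$.

The operator $P_h$ is real and commutes with $e^{2\pi iy/h}$. Hence the first $J$ coefficients of $C^+$ and of $\overline{C^-}$ solve the transport equations. Since $\ker\cD_1$ is spanned by $A_0$, it follows by induction that
\[
C^+=c_+(h)\sum_{j<J}h^jA_j+O(h^J),\qquad C^-=c_-(h)\sum_{j<J}h^j\bar A_j+O(h^J),
\]
with polynomials $c_\pm$ such that $c_\pm(0)\ne0$. Divide $B$ by $c_-(h)$, and put $s_0=c_+/c_-$. At lattice points $e^{2\pi iy/h}=1$, so \eqref{f} gives
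\begin{equation}\label{match}
U=\bar f+s_0(h)f+O(h^J),\qquad L\mu\le n\le(L+2)\mu .
\end{equation}

\underline{Comparison with $\Psi$.} Take $\ell$ and $\rho$ as in Lemma \ref{lem:res}, with $\ell$ fixed near the given energy, and let $u=\Psi-U$. By \eqref{match}, $u=(s-s_0)f+O(h^J)$ at $\ell-1$ and $\ell$. The multiple of $f$ cancels in $u(\ell)-\rho u(\ell-1)$, which is therefore $O(h^J)$.

Together with \eqref{quasi}, this says that $(u(n))_{n<\ell}$ solves the finite linear system of Lemma \ref{lem:res} with a right side of norm $O(\lambda\mu^{1-J})$. The inverse of its matrix is $O(\mu)$. The $\lambda$ derivatives of the matrix up to order $K$ are bounded by a fixed power of $\mu$. Hence $u=\Os(\mu^{C-J})$, with $C$ independent of $J$. Since $|f(\ell-1)|\asymp1$, the same holds for $s-s_0$. Taking $J\ge C+K$ completes the proof.
\end{proof}

Lemmas \ref{lem:low} and \ref{lem:high} give $s=\Os(1)$ for all $\lambda>0$. Therefore, for $y\ge y_0$ and $N\ge N_0$,
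\begin{equation}\label{wkb}
\Psi(n)=\sum_\pm e^{\pm i\Theta(n,\lambda)}b_\pm,\qquad b_\pm=\Os(y^{-\alpha/4}),\qquad |b_\pm|\asymp y^{-\alpha/4}.
\end{equation}

\section{Caustics of the Travel Time}

The function $T$ satisfies $T(kx,k^\alpha\lambda)=k^{1-\alpha}T(x,\lambda)$ for $k>0$. Euler's identity then reads
\begin{equation}\label{euler}
\alpha\lambda\,\partial_\lambda T=(1-\alpha)T-G,\qquad G(x,\lambda)=\frac{x}{\sqrt{\lambda(4x^\alpha-\lambda)}}.
\end{equation}
The function $\log G$ has positive second derivative in $\lambda$, and so $\partial_\lambda^2G>0$.

\begin{lem}\label{lem:d}
Equation \eqref{dstar} has a unique positive solution $d_*$, and $2<d_*<3$. The left side of \eqref{dstar} exceeds $1$ exactly when $d>d_*$.
\end{lem}

\begin{proof}
Call the integral $I(d)$. The substitution $(1+r^2)/2=e^{-z}$ gives
\[
2^d\Big(I(d)-\frac1d\Big)=\int_0^{\log2}e^{d(\log2-z)}\Big[\big(1-(e^z-1)^2\big)^{-1/2}-1\Big]dz-\frac1d .
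\]
The bracket is positive, so the right side is strictly increasing in $d$. Finally $2I(2)=14/15$ and $3I(3)=36/35$.
\end{proof}

A path from $X$ to $X'\ge X$ either moves directly outwards or first visits the turning point. The corresponding times are $\cT_-$ and $\cT_+$, where
\[
\cT_\pm(\lambda)=T(X',\lambda)\pm T(X,\lambda),\qquad 0<\lambda<4X^\alpha .
\]

\begin{lem}\label{lem:caustic}
Let $0<\alpha<1$.
\begin{enumerate}
\item If $X<X'$, then $\cT_-''>0$. For some such $X,X'$ one has $\cT_-'(4)=0$.
\item The functions $\cT_+',\cT_+'',\cT_+'''$ have no common zero.
\item If $\alpha>\alpha_*$, then $\cT_+'<0$.
\item If $\alpha\le\alpha_*$, then $\cT_+'(4)=\cT_+''(4)=0$ for some $1<X\le X'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=1/\alpha-1>0$ and $v=v(x/\mu)$, so that $1+v^2=4x^\alpha/\lambda$. A change of variable gives
\[
T=\frac{2\mu}{\alpha\lambda}\int_0^v(1+r^2)^d\,dr,\qquad G=\frac\mu\lambda\,\frac{(1+v^2)^{d+1}}{v}.
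\]
So \eqref{euler} becomes $\alpha\lambda\,\partial_\lambda T=(\mu/\lambda)E(v)$, where
\[
E(v)=2d\int_0^v(1+r^2)^d\,dr-\frac{(1+v^2)^{d+1}}{v},\qquad E'(v)=(1+v^2)^d(v^{-2}-1).
\]
Thus $E$ increases on $(0,1)$, decreases on $(1,\infty)$, and tends to $-\infty$ at both ends. Its maximum is $E(1)=2^{d+1}(dI(d)-1)$. By Lemma \ref{lem:d}, $E(1)\ge0$ exactly when $\alpha\le\alpha_*$. Let $v_1,v_2$ be the values of $v$ at $X,X'$. Then $\cT_\pm'$ is a positive multiple of $E(v_2)\pm E(v_1)$.

(1) We have $\cT_-=\int_X^{X'}z^{-1}G(z,\lambda)\,dz$, so $\cT_-''>0$. For the second claim choose $v_1<1<v_2$ with $E(v_1)=E(v_2)$, and take $X=(1+v_1^2)^{1/\alpha}$ and $X'=(1+v_2^2)^{1/\alpha}$.

(2) Add the identities \eqref{euler} for $X$ and $X'$ and differentiate twice. At a common zero we would get $\partial_\lambda^2G(X,\lambda)+\partial_\lambda^2G(X',\lambda)=0$, which is impossible.

(3) In this case $E<0$ everywhere.

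(4) The set $\mathcal C=\{(v_1,v_2)\in(0,\infty)^2:E(v_1)+E(v_2)\ge0\}$ is compact, symmetric and nonempty. Choose a point of $\mathcal C$ that maximizes $(1+v_2^2)/(1+v_1^2)$, and define $X\le X'$ from it as in (1). When $\lambda$ varies with $X,X'$ fixed, this ratio keeps the value $(X'/X)^\alpha$. The ratio cannot be maximal at an interior point of $\mathcal C$, so $E(v_1)+E(v_2)\le0$ for every $\lambda$. Equality holds at $\lambda=4$. Hence $\cT_+'$ attains its maximum value $0$ at $\lambda=4$.
\end{proof}

\section{Decay Estimates for $H$}

Write $\cN(t)=\|e^{-itH}\|_{\ell^1\to\ell^\infty}$. This function is even and at most $1$, and the kernel is symmetric. We therefore assume $t\ge1$ and $m\le n$. The standard facts about oscillatory integrals that we use are recalled in the appendix.

Choose $0\le\chi\in C_c^\infty(1/2,2)$ with $\sum_{\Lambda\in2^{\mathbb Z}}\chi(\lambda/\Lambda)=1$. Let $I_\Lambda(m,n)$ be the integral \eqref{kernel} with the factor $\chi(\lambda/\Lambda)$ inserted. Define $M$ and $\tau$ by
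\[
\Lambda=4M^\alpha,\qquad \tau=tM^{\alpha-1},\qquad\text{so that}\quad t\Lambda=4M\tau .
\]

\subsection{Sites far from the turning point}

Call a site $n$ \emph{far} if $n\ge L_1\max\{M,\Lambda^{-\gamma}\}$, where $L_1$ is a large constant. For such a site, \eqref{wkb} holds on $\Lambda/4\le\lambda\le4\Lambda$.

Let $\cT$ be one of $T(n,\lambda)$ and $T(n,\lambda)\pm T(m,\lambda)$, where the sites that occur are far. Let $Z$ be $n^\beta$ or $n^\beta\pm m^\beta$, correspondingly. If $L_1$ is large enough, then
\begin{equation}\label{farT}
\cT\asymp-\lambda\partial_\lambda\cT\asymp\Lambda^{-1/2}Z,\qquad \cT=\Os(\Lambda^{-1/2}Z).
\end{equation}
Indeed, as $y\to\infty$ we have $\lambda T=\mu\int_1^ydz/v(z)\sim N/\beta$ and $\lambda G\sim N$. So \eqref{euler} gives $\lambda\partial_\lambda T\sim-T/2$. This proves \eqref{farT} for $T(n,\lambda)$ and for the sum. For the difference, the integrand in \eqref{T} has the corresponding properties pointwise on $[m,n]$.

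Suppose that $\Phi'=\pm\cT$ and $b=\Os(1)$. We also allow $\cT=Z=0$. Van der Corput's lemma and integration by parts give
\begin{equation}\label{basic}
\Big|\int e^{i(\Phi-t\lambda)}b\,\chi(\lambda/\Lambda)\frac{d\lambda}{\lambda}\Big|\lesssim
\begin{cases}
(1+t\Lambda)^{-1/2}, & \Lambda^{-1/2}Z\asymp t,\\
(1+t\Lambda+\Lambda^{1/2}Z)^{-K}, & \text{otherwise}.
\end{cases}
\end{equation}
We call the first case \emph{stationary}. In that case $n$ is far and $N\gtrsim1+t\Lambda$. By \eqref{scal}, the amplitudes of $\Psi(n)$ in \eqref{wkb} are then
\begin{equation}\label{amp}
\Os\big(\Lambda^{\gamma/2}(1+t\Lambda)^{1/2-\gamma}\big).
\end{equation}

\subsection{Time decay}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $t$ is large. Constants are chosen in the order $L_1$, $L_2$, $\Lambda_1$. The last is so large that $M\ge1$, and the two applications of Lemma \ref{lem:high} below are valid, whenever $\Lambda>\Lambda_1$.

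\underline{Step 1: $\Lambda\le\Lambda_1$.} At a site that is not far, Lemma \ref{lem:low} gives $\Psi=\Os(\Lambda^{\gamma_0/2})$. At a far site the amplitudes in \eqref{wkb} obey the same bound, by \eqref{scal}. So $I_\Lambda$ is a sum of at most four integrals of the form \eqref{basic}. The nonstationary terms contribute
\[
\lesssim\sum_\Lambda\Lambda^{\gamma_0}(1+t\Lambda)^{-K}\lesssim t^{-\gamma_0}.
\]
By \eqref{amp}, a stationary term is $\lesssim\Lambda^{\gamma_0}(1+t\Lambda)^{-\gamma}\le t^{-\gamma_0}$. For given $m,n,t$ there are only three values of $Z$, so the number of stationary terms is bounded. Hence $\sum_{\Lambda\le\Lambda_1}|I_\Lambda|\lesssim t^{-\gamma_0}$.

\underline{Step 2: reduction for $\Lambda>\Lambda_1$.} Call a term \emph{negligible} if it is $O(t^{-\gamma}\Lambda^{-\gamma/2})$. The sum of such terms over $\Lambda$ is $O(t^{-\gamma})$. By \eqref{basic} and \eqref{amp}, $I_\Lambda$ is negligible if $m$ is far. So let $m<L_1M$.

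If $n\ge L_2M$, we replace $\Psi(m)$ by $U(m)$, using Lemma \ref{lem:high} with $L=2^{1/\alpha}L_1$. The error is $\Os(1)$, so its contribution is negligible by \eqref{basic} and \eqref{amp}.

If $n<L_2M$, we replace both $\Psi(m)$ and $\Psi(n)$ by $U$, using $L=2^{1/\alpha}L_2$. Since $(\lambda\partial_\lambda)^kU=O(M^{k+1/2})$, the error in the product has derivatives $O(M^{k+1/2-K})$ for $k\le K$. Integrating by parts $\lceil\gamma\rceil$ times shows that its contribution is negligible.

In both cases, $U(m)$ is itself an error of the same kind when $m\le2^{-1-1/\alpha}M$. There remain the terms with $m\asymp M$, and for given $m$ their number is bounded. It suffices to bound one such term $I$ by $t^{-\sigma_\alpha}$. Put $X=m/M$, and for $\alpha<1$ put $M_t=t^{1/(1-\alpha)}$.

\underline{Step 3: $m\asymp M$ and $n\ge L_2M$.} Here $N\gtrsim L_2^\beta M$. By \eqref{U} and \eqref{wkb}, $I$ is a sum of two integrals in $(\xi,\lambda)$, with amplitudes of size $M^{1/2}y^{-\alpha/4}$ and phases
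\[
m\xi-\mu S(\xi)\pm\Theta(n,\lambda)-t\lambda.
\]
The support in $\xi$ does not depend on $L_2$. For large $L_2$, the term $\mu S(\xi)=\Os(M)$ is therefore small compared with $N$. Integration by parts in $\lambda$ gives the negligible bound $M^{1/2}(t\Lambda+N)^{-K}$, unless the sign is $+$ and $t\Lambda\asymp N$.

In the remaining case $\varepsilon:=M/(t\Lambda)\lesssim L_2^{-\beta}$ is small. With $\lambda=\Lambda z$, the phase is a constant plus
\[
m\xi+t\Lambda\big[G_0(z)-\varepsilon z^{1/\alpha}S(\xi)\big].
\]
By \eqref{farT}, $G_0$ is bounded in $C^K[1/4,4]$ and $-G_0''\asymp1$, uniformly in $L_2$. If $G_0'$ has no zero in $[1/3,3]$, the integral is negligible.

Otherwise let $z_0$ be that zero. The bracket has a unique critical point $z(\xi)$, and $z(\xi)-z_0=O(\varepsilon)$ in $C^3$. Stationary phase in $z$ gives a factor $(t\Lambda)^{-1/2}$. It leaves an integral in $\xi$ with phase $M\Phi_0$, where
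\[
\Phi_0'=X-z(\xi)^{1/\alpha}Y(\xi).
\]
Since $Y'$ and $Y''$ have no common zero, $|\Phi_0''|+|\Phi_0'''|\gtrsim1$ for large $L_2$. Van der Corput's lemma gives a factor $M^{-1/3}$. With \eqref{amp} we obtain
\[
|I|\lesssim M^{1/6}\Lambda^{-\gamma/2}t^{-\gamma}\asymp t^{-\gamma}M^{(1-2\alpha)\gamma/3}.
\]
If $\alpha\ge1/2$, this is $O(t^{-\gamma})$. If $\alpha<1/2$, then $\tau=1/(4\varepsilon)\gtrsim1$ means $M\lesssim M_t$, and the bound is $O(M_t^{-1/3})$.

\underline{Step 4: $m\asymp n\asymp M$.} Put $X'=n/M$ and $\mu=M\nu$. Then
\begin{gather*}
I=M\iiint e^{iM\Phi}\,b\;d\xi\,d\eta\,d\nu,\\
\Phi=X\xi-X'\eta-\nu\big(S(\xi)-S(\eta)\big)-4\tau\nu^\alpha .
\end{gather*}
The amplitude $b$ has bounded derivatives and is supported in a fixed compact subset of $(0,2\pi)^2\times(0,\infty)$. The parameters $X,X'$ lie in a compact subset of $(0,\infty)$. We distinguish three ranges of $\tau$.

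\emph{Large $\tau$.} If $\tau\ge\tau_1$, with $\tau_1$ large, then $|\partial_\nu\Phi|\gtrsim\tau$ and $I$ is negligible. For $\alpha\ge1$ we have $\tau\ge t$, so this is the only case. From now on $\alpha<1$ and $\tau\le\tau_1$, so that $M\gtrsim M_t$.

\emph{Small $\tau$.} Use $\zeta=S(\xi)-S(\eta)$ as a variable in place of $\xi$. For $\tau=0$ the only critical point in $(\zeta,\nu)$ is $(0,X/Y(\eta))$, and the Hessian determinant is $-1$. For $\tau\le\tau_0$, with $\tau_0$ small, this point persists and depends smoothly on all parameters. No other critical point appears on the support. Stationary phase in $(\zeta,\nu)$ cancels the factor $M$. It leaves an integral in $\eta$ with phase $M\Phi_1$, where
\[
\Phi_1=(X-X')\eta-4\tau X^\alpha\sin^2(\eta/2)+O(\tau^2)\quad\text{in }C^4 .
\]
Thus $|\Phi_1''|+|\Phi_1'''|\gtrsim\tau$, and
\[
|I|\lesssim(M\tau)^{-1/3}=(tM^\alpha)^{-1/3}\lesssim M_t^{-1/3}.
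\]

\emph{Intermediate $\tau$.} Let $\tau_0\le\tau\le\tau_1$. By compactness and a partition of unity, it suffices to work near one critical point and one value of $(X,X',\tau)$. The critical point equations are
\[
X=\nu Y(\xi),\qquad X'=\nu Y(\eta),\qquad S(\eta)-S(\xi)=4\alpha\tau\nu^{\alpha-1}.
\]
In particular $\xi\ne\eta$. If $\xi=\pi$, the Hessian determinant is $-\nu Y'(\eta)\ne0$. If $\eta=\pi$, it is $\nu Y'(\xi)\ne0$. Such points contribute $O(M^{-1/2})$.

At any other critical point, the Hessian in $(\xi,\eta)$ is nondegenerate, and stationary phase in these variables cancels the factor $M$. The critical values of $X\xi-\nu S(\xi)$ are $\Theta(X,\lambda')$ and $2\pi X-\Theta(X,\lambda')$, where $\lambda'=4\nu^\alpha$. We are left with an integral in $\lambda'$ with phase $M\Phi_2$, where
\[
\Phi_2'=\pm T(X',\lambda')\pm T(X,\lambda')-\tau .
\]
This vanishes at the critical point, and $\tau>0$. So either $\Phi_2'=\cT_+-\tau$, or $\Phi_2'=\cT_--\tau$ and $X<X'$. By Lemma \ref{lem:caustic}(1)--(3), one of $\Phi_2'',\Phi_2''',\Phi_2''''$ is nonzero at that point. If $\alpha>\alpha_*$, one of the first two is nonzero. Van der Corput's lemma gives
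\[
|I|\lesssim M_t^{-1/4}\quad(\alpha\le\alpha_*),\qquad |I|\lesssim M_t^{-1/3}\quad(\alpha>\alpha_*).
\]

For $1/2\le\alpha<1$ we have $M_t^{-1/3}\le t^{-\gamma}$. So all bounds in Steps 2--4 are $O(t^{-\sigma_\alpha})$. Together with Step 1 and the identity $\sigma=\min\{\sigma_\alpha,\gamma_0\}$, this proves the theorem.
\end{proof}

\subsection{Optimality of the decay rate}

To isolate a single caustic we need to localize in energy at bounded cost in $\ell^1$.

\begin{lem}\label{lem:l1}
Let $\alpha<1$ and $\psi\in C_c^\infty(\mathbb R)$. If $\Lambda\ge1$ and $n^\alpha\lesssim\Lambda$, then $\|\psi(H/\Lambda)\delta_n\|_1\lesssim1$.
\end{lem}

\begin{proof}
We may take $n\ge1$, by the same argument with $n^\alpha$ replaced by $1$ when $n=0$. Let $u(t)=e^{-itH}\delta_n$, and let $\varpi$ be multiplication by $\min\{|k-n|,\ell\}$ at the site $k$. The commutator $[H,\varpi]$ has finite rank. Uniformly in $\ell$,
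\[
\|[H,\varpi]u\|\lesssim n^\alpha+\|\varpi^\alpha u\|\le n^\alpha+\|\varpi u\|^\alpha,
\]
where the last step is H\"older's inequality with $\|u\|=1$. By Duhamel's formula, $Z=\sup_{|t'|\le|t|}\|\varpi u(t')\|$ satisfies $Z\lesssim|t|(n^\alpha+Z^\alpha)$. Hence $Z\lesssim|t|n^\alpha+|t|^{1/(1-\alpha)}$. Letting $\ell\to\infty$ and using the Cauchy--Schwarz inequality, we get
\[
\|u(t/\Lambda)\|_1\lesssim1+|t|+|t|^{1/(1-\alpha)}.
\]
Integration against the Fourier transform of $\psi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
\underline{Spreading.} Let $u=\chi(H)e^{-itH}\delta_0$. By \eqref{basic} with $\Lambda=1$, we have $|u(n)|\lesssim n^{-\beta K}$ for $n\ge Ct^{2\gamma}$. Since $\|u\|\le1$, the Cauchy--Schwarz inequality gives $\|u\|_1\lesssim t^\gamma$. Therefore
\[
0<\int\chi w\,d\lambda=\langle u,e^{-itH}\delta_0\rangle\lesssim t^\gamma\cN(t).
\]
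So $\cN(t)\gtrsim t^{-\gamma}$ for all $t\ge1$. In particular, it suffices to prove the remaining bounds for large $t$.

\underline{The threshold.} Let $\kappa<0$. Since $w=|\Psi(0)|^2/(2\pi\lambda)$, Lemmas \ref{lem:low} and \ref{lem:high} give $w=\Os(\lambda^{\gamma_0-1})$ on $(0,\infty)$. They also give $w\sim w_0\lambda^{\gamma_0-1}$ as $\lambda\to0$, with $w_0>0$. Write
\[
t^{\gamma_0}e^{-itH}(0,0)=\sum_{j\in\mathbb Z}\int e^{-iz}\chi(2^{-j}z)\,t^{\gamma_0-1}w(z/t)\,dz .
\]
The $j$th term is $O(2^{j\gamma_0}(1+2^j)^{-K})$, uniformly in $t$. By dominated convergence the sum tends, as $t\to\infty$, to
\[
w_0\lim_{\varepsilon\searrow0}\int_0^\infty e^{-(i+\varepsilon)z}z^{\gamma_0-1}\,dz=w_0\Gamma(\gamma_0)e^{-i\pi\gamma_0/2}\ne0 .
\]
Hence $\cN(t)\gtrsim t^{-\gamma_0}$.

\underline{Caustics.} Let $\alpha<1$. If $\alpha\le\alpha_*$, take $X,X'$ from Lemma \ref{lem:caustic}(4), and put $\cT=\cT_+$ and $k=4$. Otherwise take them from Lemma \ref{lem:caustic}(1), and put $\cT=\cT_-$ and $k=3$. Let $\tau=\cT(4)>0$. By the same lemma, $\cT-\tau$ vanishes at $4$ to order exactly $k-1$. Put
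\[
M=(t/\tau)^{1/(1-\alpha)},\qquad m=\lfloor MX\rfloor,\qquad n=\lfloor MX'\rfloor .
\]
Let $\psi$ be a smooth cutoff supported in a small neighborhood of $4$, with $\psi(4)=1$. Since $X>1$, formula \eqref{wkb} applies at $m$ and $n$ for $\lambda=M^\alpha\lambda'$ with $\lambda'\in\operatorname{supp}\psi$. Moreover
\[
\Theta(m,\lambda)=M\Theta(m/M,\lambda')=M\Theta(X,\lambda')+O(1)\quad\text{in }C^K,
\]
and similarly at $n$. Hence $(e^{-itH}\psi(H/M^\alpha))(m,n)$ is a sum of four integrals
\[
\int e^{iM(\pm\Theta(X',\lambda')\pm\Theta(X,\lambda')-\tau\lambda')}\,b(\lambda')\psi(\lambda')\,d\lambda' ,
\]
in which $b$ is bounded in $C^K$ and $|b|\asymp1$.

In one of these, the phase has derivative $\cT-\tau$. In the other three the derivative is nonzero at $4$, because $T(X,4)$, $T(X',4)$ and $\tau$ are positive. If the support of $\psi$ is small, those three are $O(M^{-K})$, and the first has modulus $\asymp M^{-1/k}$. By Lemma \ref{lem:l1},
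\[
t^{-1/(k(1-\alpha))}\asymp M^{-1/k}\lesssim\cN(t)\,\|\psi(H/M^\alpha)\delta_n\|_1\lesssim\cN(t).
\]
The three lower bounds together give $\cN(t)\gtrsim t^{-\sigma}$.
\end{proof}

\appendix

\section{Oscillatory Integrals}

We recall three facts from \cite[Chapter VIII]{St} and \cite[Section 7.7]{Ho}. The phases are real and the amplitudes have support in a fixed compact set. Unless stated otherwise, both are bounded together with sufficiently many derivatives, and $\Omega\gtrsim1$.

\emph{Stationary phase with parameters.} Suppose that $\Phi(\cdot,z)$ has a uniformly nondegenerate critical point $x(z)\in\mathbb R^d$. Suppose also that on the support of $b$ its gradient is bounded below away from that point. Then
\[
\int e^{i\Omega\Phi(x,z)}b(x,z)\,dx=\Omega^{-d/2}e^{i\Omega\Phi(x(z),z)}\,\tilde b(z,\Omega),
\]
where $\tilde b$ and $\partial_z\tilde b$ are bounded. For smooth data, $\tilde b$ has a full expansion in $\Omega^{-1}$ that may be differentiated in $z$. Its leading term is a nonzero multiple of $b(x(z),z)$.

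\emph{Van der Corput's lemma.} Let $k\ge2$. Suppose that on a bounded interval $\sum_{j=2}^k|\Phi^{(j)}|\gtrsim1$, and that $\Phi^{(2)},\dots,\Phi^{(k+1)}$ are bounded. Then
\[
\Big|\int e^{i\Omega\Phi}b\,dx\Big|\lesssim\Omega^{-1/k}\|b\|_{C^1}.
\]
No bound on $\Phi'$ is required.

\emph{A degenerate critical point.} Suppose that $\Phi'$ vanishes at $x_0$ to order exactly $k-1$, and that $b$ is supported sufficiently close to $x_0$. Then, with a constant $c_0\ne0$ that depends only on $\Phi$,
\[
\int e^{i\Omega\Phi}b\,dx=c_0\,e^{i\Omega\Phi(x_0)}b(x_0)\,\Omega^{-1/k}+O(\Omega^{-2/k}).
\]

\begin{thebibliography}{99}

\bibitem{AG} A.~I. Aptekarev and J.~S. Geronimo, \emph{Measures for orthogonal polynomials with unbounded recurrence coefficients}, J. Approx. Theory 207 (2016).

\bibitem{BDFY} A. Black, D. Damanik, J. Fillman and G. Young, \emph{Dispersive estimates for limit-periodic Schr\"odinger operators}, arXiv:2611.31497.

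\bibitem{CL} L. Cao and Y. Li, \emph{Linear difference equations with a transition point at the origin}, arXiv:1303.4846.

\bibitem{CFW} T. Chen, J. Fr\"ohlich and J. Walcher, \emph{The decay of unstable noncommutative solitons}, Comm. Math. Phys. 237 (2003).

\bibitem{DFY} D. Damanik, J. Fillman and G. Young, \emph{Optimal dispersion for discrete periodic Schr\"odinger operators}, arXiv:2505.14475.

\bibitem{DP} J. Dombrowski and S. Pedersen, \emph{Orthogonal polynomials, spectral measures, and absolute continuity}, J. Comput. Appl. Math. 65 (1995).

\bibitem{Du} J.~J. Duistermaat, \emph{Oscillatory integrals, Lagrange immersions and unfolding of singularities}, Comm. Pure Appl. Math. 27 (1974).

\bibitem{EHT} I. Egorova, M. Holzleitner and G. Teschl, \emph{Properties of the scattering matrix and dispersion estimates for Jacobi operators}, arXiv:1506.06555.

\bibitem{EKT} I. Egorova, E. Kopylova and G. Teschl, \emph{Dispersion estimates for one-dimensional discrete Schr\"odinger and wave equations}, J. Spectr. Theory 5 (2015).

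\bibitem{FK} A. Fedotov and F. Klopp, \emph{The complex WKB method for difference equations and Airy functions}, arXiv:1810.04918.

\bibitem{Ge} J.~S. Geronimo, \emph{WKB and turning point theory for second order difference equations: external fields and strong asymptotics for orthogonal polynomials}, arXiv:0905.1684.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{KeT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{KKT} T. Koornwinder, A. Kostenko and G. Teschl, \emph{Jacobi polynomials, Bernstein-type inequalities and dispersion estimates for the discrete Laguerre operator}, Adv. Math. 333 (2018).

\bibitem{KT} A. Kostenko and G. Teschl, \emph{Dispersion estimates for the discrete Laguerre operator}, Lett. Math. Phys. 106 (2016).

\bibitem{KS} A.~J. Krueger and A. Soffer, \emph{Dynamics of noncommutative solitons I: spectral theory and dispersive estimates}, Ann. Henri Poincar\'e 17 (2016).

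\bibitem{Li} Y.-T. Li, \emph{The Koornwinder--Kostenko--Teschl conjecture for Jacobi polynomials and the discrete Laguerre phase transition}, arXiv:2608.30486.

\bibitem{MF} V.~P. Maslov and M.~V. Fedoriuk, \emph{Semi-Classical Approximation in Quantum Mechanics}, Reidel, 1981.

\bibitem{NS} S. Naboko and S. Simonov, \emph{Titchmarsh--Weyl formula for the spectral density of a class of Jacobi matrices in the critical case}, arXiv:1911.10282.

\bibitem{PS} D.~E. Pelinovsky and A. Stefanov, \emph{On the spectral theory and dispersive estimates for a discrete Schr\"odinger equation in one dimension}, J. Math. Phys. 49 (2008).

\bibitem{SKW} A. Sagiv, R. Kassem and M.~I. Weinstein, \emph{Dispersive decay estimates for periodic Jacobi operators on the half-line}, arXiv:2505.14498.

\bibitem{SK} A. Stefanov and P.~G. Kevrekidis, \emph{Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations}, Nonlinearity 18 (2005).

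\bibitem{St} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Te} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.

\bibitem{WW} Z. Wang and R. Wong, \emph{Asymptotic expansions for second-order linear difference equations with a turning point}, Numer. Math. 94 (2003).

\bibitem{Ya1} D.~R. Yafaev, \emph{Scattering theory for Laguerre operators}, arXiv:2007.08418.

\bibitem{Ya2} D.~R. Yafaev, \emph{Spectral theory of Jacobi operators with increasing coefficients. The critical case}, arXiv:2305.19680.

\end{thebibliography}

\end{document}
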